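\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cc}{\mathbf c}
\newcommand{\ac}{\mathbf a}
\newcommand{\q}{\mathbf q}
\newcommand{\CD}{\mathrm{CD}}
\DeclareMathOperator{\iso}{iso}
\DeclareMathOperator{\Iso}{Iso}

\title{Isoperimetric sets in $\ell_\infty$ products of convex bodies\\ and nonnegatively curved spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the isoperimetric function of an $\ell_\infty$ product of convex bodies and closed manifolds of nonnegative Ricci curvature from those of its factors, and show that every nontrivial optimizer is a product set or the complement of one. One-dimensional factors give the theorem of Baker--Briggs--Fernandez--Wells for the cube and torus, now with all cases of equality. The formula also holds for log-concave measures.
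\end{abstract}

\section{Introduction}

For a subset $A$ of a metric space, let $N_\delta[A]$ be the set of points at distance less than $\delta$ from $A$. Products of spaces will always carry the product measure and the $\ell_\infty$ metric $\max_i d_i(x_i,y_i)$. Baker, Briggs, Fernandez and Wells \cite{BBFW} proved that, among subsets of the cube $[0,1]^n$ of volume $\alpha>0$, the least volume of $N_\delta[A]$ is
\begin{equation}\label{eq:cube}
\min_{t\in[n]}\min\Bigl\{\bigl(\alpha^{1/t}+\delta\bigr)^t,\ 1-\bigl((1-\alpha)^{1/t}-\delta\bigr)_+^t\Bigr\}.
\end{equation}
More generally, they showed that in a product of intervals and circles some optimizer is a box or the complement of a box. Our main result allows factors of any dimension and describes every optimizer.

\begin{theorem}\label{main}
Let each of $\Omega_1,\dots,\Omega_n$ be a convex body in a finite-dimensional normed space or a closed connected Riemannian manifold of nonnegative Ricci curvature. Let $\mu_i$ be its normalized volume, and let $\mu=\mu_1\times\dots\times\mu_n$. Fix $\delta>0$ and set $f_i(x)=\inf\{\mu_i(N_\delta[E]):\mu_i(E)\geq x\}$. Then, for $0\leq\alpha\leq1$,
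\begin{equation}\label{eq:main}
\inf_{\mu(A)\geq\alpha}\mu\bigl(N_\delta[A]\bigr)=\min\biggl\{\min_{\prod x_i=\alpha}\ \prod_{i=1}^n f_i(x_i),\ \min_{\prod(1-x_i)=1-\alpha}\Bigl(1-\prod_{i=1}^n\bigl(1-f_i(x_i)\bigr)\Bigr)\biggr\},
\end{equation}
where $x_i\in[0,1]$. The infimum is attained. If it lies strictly between $0$ and $1$, then every optimizer agrees up to a null set with
\[
E_1\times\dots\times E_n\qquad\text{or}\qquad\{\omega:\omega_i\in E_i\text{ for some }i\},
\]
where each $E_i$ is an optimizer in $\Omega_i$ for its own measure.
\end{theorem}

The formula holds in still greater generality.

\begin{theorem}\label{mainConcave}
Identity \eqref{eq:main} holds for any Polish metric probability spaces for which the functions $f_i$ are concave. Besides the spaces of Theorem~\ref{main}, these include
\begin{enumerate}
\item $\R^k$ with any norm and any log-concave probability density, and
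\item any space on which a compact connected group acts continuously and transitively by measure-preserving isometries.
\end{enumerate}
\end{theorem}

Theorem~\ref{main} says more than \cite{BBFW} even for the cube and torus.

\begin{corollary}\label{corCube}
Suppose that $\alpha>0$ and that \eqref{eq:cube} is less than $1$. Up to a null set and an isometry of $[0,1]^n$, every optimizer is $[0,r]^t\times[0,1]^{n-t}$ or its complement, for some $r$ and $t$. The same holds in $\R^n/\Z^n$, with $2\delta$ in place of $\delta$ in \eqref{eq:cube}.
\end{corollary}

Whenever the problem has been solved in the factors, \eqref{eq:main} solves it in the product. Here are two instances.

\begin{corollary}\label{corSpheres}
In a product of round spheres of any positive dimensions and radii, for every $\alpha$ and $\delta$, some optimizer is a product of spherical caps or the complement of such a product.
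\end{corollary}

\begin{corollary}\label{corExp}
Let $\mu$ have density $e^{-x_1-\dots-x_n}$ on $[0,\infty)^n$ and set $c=e^{-\delta}$. For $0<\alpha<1$,
\[
\min_{\mu(A)\geq\alpha}\mu\bigl(N_\delta[A]\bigr)=\min\Bigl\{\bigl(1-c+c\alpha^{1/n}\bigr)^n,\ 1-c^{-n}\bigl((1-\alpha)^{1/n}-1+c\bigr)_+^n\Bigr\}.
\]
\end{corollary}

Apart from \cite{BBFW}, the closest earlier work is by Bobkov. He characterized the log-concave measures on the line whose powers have half-spaces as optimizers \cite{Bob96}. Assuming a concave isoperimetric function, he also described the limit of the left side of \eqref{eq:main} for identical factors as $n\to\infty$ \cite{Bob97}; see also Barthe \cite{Barthe}. His example was the exponential measure, and Corollary~\ref{corExp} is its exact form in each dimension. The passage to two-valued slices in Lemmas~\ref{twoStep} and~\ref{manyStep} follows Bobkov's method, and we regard only the equality statements of those lemmas as new. Similar reductions for the perimeter problem ($\delta\to0$) were made by Bollob\'as--Leader \cite{BL} and, for two factors with concave profiles, by Morgan \cite{Morgan}. Chambers--Mouill\'e \cite{CM} found all rectilinear perimeter minimizers in $[0,1]^3$. The idea of excluding mixed shapes by slicing in a second direction, used in Theorem~\ref{assoc}, comes from \cite{BBFW}.

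The compressions of \cite{BBFW} need nested optimizers in a factor, which a convex body need not have. We use concavity instead. Concavity of the \emph{perimeter} profile under nonnegative curvature is classical \cite{BP,SZ,Milman}, but we know of no earlier version for a fixed radius. We prove one by optimal transport in Theorem~\ref{curved}, together with a restriction on affine pieces that yields the cases of equality.

\section{The isoperimetric problem}

Our notation follows \cite{BBFW}. A \emph{space} $\Omega=(\Omega,d,\mu)$ is a complete separable metric space with a Borel probability measure. We assume that $\mu$ has full support, since restricting to the support changes none of the infima above. All sets are Borel. Dividing the metrics by $\delta$, we take $\delta=1$ and write $N[A]=N_1[A]$. This set is open, and $N[\overline A]=N[A]$. The $\ell_\infty$ product is denoted by $\boxtimes$.

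\begin{defn}
For $\alpha\in[0,1]$, let $\iso_\Omega(\alpha)=\inf\{\mu(N[A]):\mu(A)\geq\alpha\}$, and let $\Iso_\Omega(\alpha)$ be the family of sets attaining this infimum.
\end{defn}

The function $\iso_\Omega$ is nondecreasing and fixes $0$ and $1$.

\begin{prop}\label{exist}
If $\Omega$ is compact, then $\iso_\Omega$ is lower semicontinuous and each $\Iso_\Omega(\alpha)$ contains a closed set.
\end{prop}
\begin{proof}
Both claims are trivial at $\alpha=0$. Any sequence of nonempty closed sets has a subsequence $A_k$ with a Hausdorff limit $A$. Then $\mu(A)\geq\limsup\mu(A_k)$. Each point of $N[A]$ lies in $N[A_k]$ for large $k$, so $\mu(N[A])\leq\liminf\mu(N[A_k])$. Both claims follow.
\end{proof}

For a set $A$, let $A^*$ be the support of the restriction of $\mu$ to $A$. It is unchanged when $A$ is modified on a null set, and the operation $*$ commutes with finite unions and Cartesian products. Since $A^*\subseteq\overline A$ and $\mu(A\setminus A^*)=0$,
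\begin{equation}\label{eq:star}
A\in\Iso_\Omega(\alpha)\quad\implies\quad A^*\in\Iso_\Omega(\alpha)\ \text{ and }\ N[A^*]=N[A]\text{ a.e.}
\end{equation}

\section{Preliminaries on concave functions}

\begin{defn}[Profiles]
A \emph{profile} is a concave function $f\colon[0,1]\to[0,1]$ with $f(0)=0$ and $f(1)=1$. It is \emph{regular} if it is not the identity and has slope $0$ or $1$ on every nondegenerate interval on which it is affine.
\end{defn}

A profile is nondecreasing, lower semicontinuous, and satisfies $f(x)\geq x$. It may jump at $0$. By concavity, $f(x)<f(y)$ whenever $x<y$ and $f(x)<1$. Thus, if $\iso_\Omega$ is a profile,
\begin{equation}\label{eq:strict}
\mu(N[A])\leq\iso_\Omega(\alpha)<1\quad\implies\quad\mu(A)\leq\alpha.
\end{equation}

\begin{prop}\label{regular}
Let $f$ be a regular profile.
\begin{enumerate}
\item $f(x)>x$ for $0<x<1$.
\item If $f$ is affine on a nondegenerate interval containing a point where $f<1$, its slope there is $1$.
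\item $f$ is not affine on $[0,y]$ if $y>0$, nor on $[y,1]$ if $f(y)<1$. In particular, $f(x)/x$ is strictly decreasing on $(0,1]$.
\end{enumerate}
\end{prop}
\begin{proof}
A profile with a fixed point in $(0,1)$ is the identity, which gives part 1. Part 2 holds because $f$ increases strictly until it reaches $1$. On either interval in part 3, part 2 would give $f(x)=x$, contrary to part 1.
\end{proof}

We will use the following test three times.

\begin{prop}\label{test}
Let $f\colon[0,1]\to[0,1]$ be lower semicontinuous and not concave. Then there are $a<\alpha<b$ and an affine function $L$ such that $f\geq L$ on $[a,b]$, $f(\alpha)=L(\alpha)$, and $f>L$ on $(\alpha,b]$. If $f$ is nondecreasing, $L$ may be taken to have positive slope.
\end{prop}
\begin{proof}
Choose an interval $[a,b]$ on which $f$ dips below its chord $L_0$. Let $\alpha$ be the largest minimizer of $f-L_0$ on $[a,b]$, and set $L=L_0+f(\alpha)-L_0(\alpha)$. A nondecreasing function cannot dip below a horizontal chord.
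\end{proof}

\section{Convex bodies, manifolds and log-concave measures}

Let $\Omega$ be compact and fix $D>1$. For a probability measure $m=\rho\mu+m^\perp$, where $m^\perp$ is singular with respect to $\mu$, set
\[
U(m)=\int\rho^{1-1/D}\,d\mu.
\]
This functional is weakly upper semicontinuous \cite{Sturm}. By H\"older's inequality, $U(m)\leq\mu(S)^{1/D}$ if $m$ is concentrated on $S$, with equality when $m$ is the normalized restriction of $\mu$ to $S$.

Let $W_p$ be the $L^p$ Wasserstein distance. Then $W_\infty=\sup_pW_p$ is a weakly lower semicontinuous metric, and $W_\infty(m,m')\leq r$ exactly when some coupling of $m$ and $m'$ is concentrated on pairs at distance at most $r$.

\begin{defn}
A compact space is a \emph{$\CD_\infty$ space} if, for some finite $D>1$, the following holds. For all probability measures $m_0,m_1$ and all $t\in(0,1)$, there is a probability measure $m$ with
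\begin{equation}\label{eq:CD}
\begin{gathered}
W_\infty(m_0,m)\leq tW_\infty(m_0,m_1),\qquad W_\infty(m,m_1)\leq(1-t)W_\infty(m_0,m_1),\\
U(m)\geq(1-t)U(m_0)+tU(m_1).
\end{gathered}
\end{equation}
\end{defn}

This is the $W_\infty$ analogue of the Lott--Sturm--Villani condition $\CD(0,D)$. The next proposition is deduced from known results in Appendix~\ref{app}.

\begin{prop}\label{examples}
The factors allowed in Theorem~\ref{main} are $\CD_\infty$ spaces, as are all compact non-branching $\CD(0,D)$ spaces with $1<D<\infty$. Every $\CD_\infty$ space is connected, and in it the set $\{x:d(x,E)=s\}$ is null for every closed set $E$ and every $s>0$.
\end{prop}

The main result of this section is the following.

\begin{theorem}\label{curved}
If $\Omega$ is a $\CD_\infty$ space, then $\iso_\Omega$ is a regular profile.
\end{theorem}

\subsection{Proof of Theorem~\ref{curved}}

We need Strassen's form of the marriage theorem \cite{Strassen}. Let $\nu,\nu'$ be finite measures on compact metric spaces $Z,Z'$, and let $\Gamma\subseteq Z\times Z'$ be closed. If $\nu(C)\leq\nu'(\Gamma(C))$ for every closed $C\subseteq Z$, then some measure on $\Gamma$ has first marginal $\nu$ and second marginal at most $\nu'$. (To reduce to the usual case of equal masses, add to $Z$ an isolated point related to all of $Z'$.)

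\begin{lemma}\label{key}
Let $\Omega$ be a $\CD_\infty$ space and $f=\iso_\Omega$. Suppose that $0<\alpha<1$, $\lambda>0$, and $f(t)\geq f(\alpha)+\lambda(t-\alpha)$ for all $t$ near $\alpha$. Then $\lambda=1$, and $f(b)\leq f(\alpha)+\lambda(b-\alpha)$ for all $b\in(\alpha,1]$.
\end{lemma}
\begin{proof}
Take a closed $A\in\Iso_\Omega(\alpha)$. Since $f(t)>f(\alpha)$ for $t>\alpha$, we have $\mu(A)=\alpha$. Write $d_A=d(\cdot,A)$, $v(s)=\mu\{d_A\leq s\}$ and $\kappa=\lambda^{1/D}$. By Proposition~\ref{examples}, $v$ is continuous on $[0,\infty)$, with $v(0)=\alpha$ and $v(1)=f(\alpha)$.

\emph{Step 1: a marriage condition.}
Let $Z_\epsilon=\{1-\epsilon\leq d_A\leq1\}$, and for closed $C$ let $\Gamma(C)=\{a\in A:d(a,C)\leq1\}$. By compactness, $\Gamma(Z_\epsilon)$ decreases to $\Gamma(Z_0)$ as $\epsilon\to0$. Every point of $\Gamma(Z_0)$ is at distance exactly $1$ from $Z_0$, so this set is null. Fix $\epsilon\in(0,1)$ so small that the hypothesis on $f$ holds on $[\alpha-\mu(\Gamma(Z_\epsilon)),\alpha]$, and put $Z=Z_\epsilon$.

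For closed $C\subseteq Z$ we have $N[A\setminus\Gamma(C)]\subseteq\{d_A\leq1\}\setminus C$. Hence
\[
f(\alpha)-\lambda\mu(\Gamma(C))\leq f\bigl(\alpha-\mu(\Gamma(C))\bigr)\leq f(\alpha)-\mu(C),
\]
that is, $\mu(C)\leq\lambda\mu(\Gamma(C))$. Strassen's theorem gives a measure $\gamma$ on $\{(z,a)\in Z\times A:d(z,a)\leq1\}$ with marginals $\mu|_Z$ and $w\mu$, where $0\leq w\leq\lambda$.

\emph{Step 2: moving measures from $Z$ to $A$.}
We claim that for every probability measure $m$ on $Z$ there is a probability measure $\tilde m$ on $A$ with
\begin{equation}\label{eq:move}
W_\infty(m,\tilde m)\leq1\qquad\text{and}\qquad U(m)\leq\kappa U(\tilde m).
\end{equation}
Write $m=\rho\mu+m^\perp$. Move $\rho\mu$ along the plan $\rho(z)\gamma$, and move $m^\perp$ by a Borel nearest-point map to $A$. The first part becomes $\bar\rho w\mu$, where $\bar\rho(a)$ is the conditional mean of $\rho(z)$ given $a$ under $\gamma$. Using $w\leq\lambda$ and then Jensen's inequality,
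\[
\kappa U(\tilde m)\geq\kappa\int(\bar\rho w)^{1-1/D}\,d\mu\geq\int\bar\rho^{\,1-1/D}w\,d\mu\geq\int\rho(z)^{1-1/D}\,d\gamma=U(m).
\]

\emph{Step 3: comparing shells.}
We claim that if $0\leq r<s\leq r+\epsilon$, then
\begin{equation}\label{eq:shell}
v(1+s)-v(1+r)\leq\lambda\bigl(v(s)-v(r)\bigr),
\end{equation}
with strict inequality when $\lambda\neq1$ and $v(s)>v(r)$. We may assume that the left side is positive. Let $\tau$ be the normalized restriction of $\mu$ to $\{1+r<d_A\leq1+s\}$. The probability measures $\sigma$ on $A$ with $W_\infty(\sigma,\tau)\leq1+s$ form a nonempty weakly compact set. Choose one that maximizes $U(\sigma)$.

Apply \eqref{eq:CD} to $\sigma,\tau$ with $t=1/(1+s)$. The resulting measure $m$ is within $W_\infty$ distance $1$ of $\sigma$ and $s$ of $\tau$, so it is concentrated on $Z$. The measure $\tilde m$ of \eqref{eq:move} is within $1+s$ of $\tau$, so $U(\tilde m)\leq U(\sigma)$. Therefore
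\[
\kappa U(\sigma)\geq U(m)\geq\frac{sU(\sigma)+U(\tau)}{1+s}.
\]
This says that $U(\tau)\leq cU(\sigma)$, where $c=\kappa+s(\kappa-1)$. In particular $c>0$.

Now apply \eqref{eq:CD} with $t=s/(1+s)$. The resulting measure $m'$ is within $s$ of $\sigma$ and $1$ of $\tau$, so it is concentrated on $\{r<d_A\leq s\}$. Moreover,
\[
U(m')\geq\frac{U(\sigma)+sU(\tau)}{1+s}\geq\frac{1+sc}{c(1+s)}\,U(\tau).
\]
Since $0<1+sc=(1+s)\bigl(1+s(\kappa-1)\bigr)$, we obtain
\[
\bigl(v(1+s)-v(1+r)\bigr)^{1/D}=U(\tau)\leq\biggl(\kappa-\frac{s(\kappa-1)^2}{1+s(\kappa-1)}\biggr)\bigl(v(s)-v(r)\bigr)^{1/D},
\]
which proves the claim.

Finally, given $b\in(\alpha,1]$, choose $R$ with $v(R)=b$. Summing \eqref{eq:shell} over a fine partition of $[0,R]$ gives
\[
f(b)\leq v(1+R)\leq f(\alpha)+\lambda(b-\alpha).
\]
If $\lambda\neq1$, the last inequality is strict, which contradicts the hypothesis for $b$ near $\alpha$.
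\end{proof}

\begin{proof}[Proof of Theorem~\ref{curved}]
If $f=\iso_\Omega$ were not concave, Propositions~\ref{exist} and~\ref{test} would give a line $L$ of positive slope touching $f$ from below at $\alpha$, with $f(b)>L(b)$ for some $b>\alpha$. This contradicts Lemma~\ref{key}. That lemma also shows that any affine piece of positive slope has slope $1$.

If $f(1/2)=1/2$, take a closed $A\in\Iso_\Omega(1/2)$. The open set $N[A]\setminus A$ is null and hence empty. Then $A$ is open and closed and has measure $1/2$, although $\Omega$ is connected. So $f$ is not the identity.
\end{proof}

\subsection{Two further classes}

\begin{prop}\label{further}
The spaces in parts 1 and 2 of Theorem~\ref{mainConcave} have concave isoperimetric functions.
\end{prop}
\begin{proof}
Let $f$ be the isoperimetric function. In part 1, write the density as $e^{-V}$, with $V$ convex and lower semicontinuous. Integrability forces $V\to\infty$ at infinity, so for large $j$ the set
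\[
K_j=\bigl\{(x,y)\in\R^k\times\R^j:|y|\leq1-V(x)/j\bigr\}
\]
is a convex body. Its normalized volume projects to a measure $\mu_j$ on $\R^k$ with density proportional to $(1-V/j)_+^j\leq e^{-V}$. By dominated convergence, $\epsilon_j=\sup_E|\mu_j(E)-\mu(E)|\to0$.

Give $K_j$ the norm $\max\{\|x\|,\eta|y|\}$, with $\eta$ so small that $\eta|y|<1/2$ on $K_j$. The neighborhood of a set is then the preimage of the neighborhood of its projection. So $f_j=\iso_{K_j}$, a profile by Theorem~\ref{curved}, is also the isoperimetric function of $\mu_j$. For $0<\alpha<1$ and large $j$,
\[
f_j(\alpha-\epsilon_j)-\epsilon_j\leq f(\alpha)\leq f_j(\alpha+\epsilon_j)+\epsilon_j.
\]
Every profile is $(1/a)$-Lipschitz on $[a,1]$. Hence $f_j\to f$ pointwise, and $f$ is concave.

For part 2 we use a submodularity argument familiar from proofs of Kneser's inequality; see \cite{Tao}. The space is compact, and $\mu$ has no atoms unless the space is a point, which is a trivial case. So we may take $A\in\Iso_\Omega(\alpha)$ with $\mu(A)=\alpha$. The function $g\mapsto\mu(gA\setminus A)$ on the group is continuous, vanishes at the identity, and has Haar mean $\alpha(1-\alpha)$. It therefore takes every value $s\in[0,\alpha(1-\alpha)]$. Testing with $A\cup gA$ and $A\cap gA$ gives
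\[
f(\alpha+s)+f(\alpha-s)\leq\mu\bigl(N[A]\cup gN[A]\bigr)+\mu\bigl(N[A]\cap gN[A]\bigr)=2f(\alpha).
\]
This rules out the configuration in Proposition~\ref{test}.
\end{proof}

\section{Cuboids and anti-cuboids}

\begin{defn}
Given sets $E_i\subseteq\Omega_i$, the \emph{cuboid} with sides $E_i$ is $\prod_iE_i$, and the \emph{anti-cuboid} with sides $E_i$ is $\{\omega:\omega_i\in E_i\text{ for some }i\}$.
\end{defn}

If $x_i=\mu_i(E_i)$, these sets have measures $\cc(x)=\prod_ix_i$ and $\ac(x)=1-\prod_i(1-x_i)$. Their neighborhoods are the cuboid and the anti-cuboid with sides $N[E_i]$. For profiles $f_1,\dots,f_n$, write $\vec f(x)=(f_1(x_1),\dots,f_n(x_n))$ and define
\[
\q[f_1,\dots,f_n](\alpha)=\min\bigl\{P(\vec f(x)):P\in\{\cc,\ac\},\ x\in[0,1]^n,\ P(x)=\alpha\bigr\}.
\]
This is the right side of \eqref{eq:main}. As $P\circ\vec f$ is lower semicontinuous on a compact set, the minimum exists and is lower semicontinuous in $\alpha$. It lies between $\alpha$ and $\min_if_i(\alpha)$.

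In the next three lemmas, $f$ and $g$ are profiles and $h=\q[f,g]$.

\begin{lemma}\label{closed}
The function $h$ is a profile. If $f$ and $g$ are regular, then so is $h$.
\end{lemma}
\begin{proof}
Fix $\alpha\in(0,1)$ and write $h(\alpha)=P(f(x),g(y))$ with $P(x,y)=\alpha$. One of $x,y$ lies in $(0,1)$, say $x$. Keep $y$ fixed and vary $x$: for $t$ near $\alpha$, set
\[
H(t)=f(t/y)\,g(y)\quad\text{if }P=\cc,\qquad H(t)=1-\Bigl(1-f\Bigl(\frac{t-y}{1-y}\Bigr)\Bigr)\bigl(1-g(y)\bigr)\quad\text{if }P=\ac.
\]
Then $H$ is concave, $H\geq h$, and $H(\alpha)=h(\alpha)$. A concave function that touches a line from above at an interior point coincides with that line. So the configuration in Proposition~\ref{test} cannot occur, and $h$ is concave.

Now let $f,g$ be regular. Since $f(x)>x$, we have $h(\alpha)>\alpha$. Suppose that $h$ is affine with positive slope near $\alpha$. Then $H=h$ near $\alpha$, so $f$ is affine with positive slope near $x$. Thus $f(s)=s+\eta$ there, for some $\eta>0$. If $y\in\{0,1\}$, then $H=f$, and the slope is $1$ as required.

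Otherwise the same argument gives $g(s)=s+\eta'$ near $y$, with $\eta'>0$. If $P=\cc$, multiply both $x$ and $y$ by $\sqrt{t/\alpha}$. If $P=\ac$, multiply both $1-x$ and $1-y$ by $\sqrt{(1-t)/(1-\alpha)}$. For $t$ near $\alpha$, this bounds $h(t)$ above by, respectively,
\[
t+(x\eta'+y\eta)\sqrt{\frac t\alpha}+\eta\eta'\qquad\text{or}\qquad t+\bigl((1-x)\eta'+(1-y)\eta\bigr)\sqrt{\frac{1-t}{1-\alpha}}-\eta\eta',
\]
with equality at $\alpha$. Both functions are strictly concave, so $h$ is not affine near $\alpha$, a contradiction.
\end{proof}

\begin{lemma}\label{twoStep}
Let $0\leq a\leq b\leq1$, $0<p<1$ and $\alpha=(1-p)a+pb$. Then
\[
\bigl(1-g(p)\bigr)f(a)+g(p)f(b)\geq h(\alpha).
\]
The inequality is strict if $f,g$ are regular, $h(\alpha)<1$ and $0<a<b<1$.
\end{lemma}
\begin{proof}
The left side is a value of the concave function
\[
F(\eta)=\bigl(1-g(p)\bigr)f\Bigl(\alpha-\frac\eta{1-p}\Bigr)+g(p)f\Bigl(\alpha+\frac\eta p\Bigr),\qquad0\leq\eta\leq\min\{(1-p)\alpha,\ p(1-\alpha)\}.
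\]
We have $F(0)=f(\alpha)\geq h(\alpha)$. At the right endpoint, either the first argument of $f$ is $0$ or the second is $1$. There $F$ equals $P(f(x),g(p))$ for some $P\in\{\cc,\ac\}$ and some $x$ with $P(x,p)=\alpha$. Hence $F\geq h(\alpha)$ throughout.

Under the additional hypotheses, equality would occur at an interior point, so $F$ would be constant. Then $f(\alpha)=h(\alpha)<1$ and both summands of $F$ are affine. By Proposition~\ref{regular}, their slopes are $-(1-g(p))/(1-p)$ and $g(p)/p$. These have positive sum because $g(p)>p$, a contradiction.
\end{proof}

For a probability measure $\pi$ on $[0,1]$, define
\[
\Phi(\pi)=\int_0^1g\bigl(\pi\{t:f(t)>s\}\bigr)\,ds.
\]

\begin{lemma}\label{manyStep}
If $\pi$ has mean $\alpha\in(0,1)$, then $\Phi(\pi)\geq h(\alpha)$. If $f,g$ are regular and $\Phi(\pi)=h(\alpha)<1$, then $\pi$ is concentrated on $\{0,x\}$ or on $\{x,1\}$ for some $x$.
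\end{lemma}
\begin{proof}
For a point mass, $\Phi(\pi)=f(\alpha)$ and both claims are clear. So suppose that $c=\int(t-\alpha)_+\,d\pi>0$. For $a\leq\alpha\leq b$ with $a<b$, let $\pi_{a,b}$ be the probability measure on $\{a,b\}$ with mean $\alpha$, and let $p=(\alpha-a)/(b-a)$ be its mass at $b$. Then $\pi=\E\,\pi_{a,b}$ for the following random pair $(a,b)$. On $\{a<\alpha<b\}$ its law is $c^{-1}(b-a)\,d\pi(a)\,d\pi(b)$. The remaining mass $\pi\{\alpha\}$ is placed at $(0,\alpha)$ or at $(\alpha,1)$, as we please.

Put $Y_s=\pi_{a,b}\{f>s\}$. By Jensen's inequality and Lemma~\ref{twoStep},
\[
\Phi(\pi)=\int_0^1g(\E Y_s)\,ds\geq\E\int_0^1g(Y_s)\,ds=\E\bigl[(1-g(p))f(a)+g(p)f(b)\bigr]\geq h(\alpha).
\]
Assume the hypotheses of the second claim. Then the bracket equals $h(\alpha)$ almost surely. Also, for almost every $s$, equality in Jensen's inequality makes $g$ affine on an interval that almost surely contains $Y_s$. By Lemma~\ref{twoStep}, the event $0<a<\alpha<b<1$ is null, so $\pi$ vanishes on $(0,\alpha)$ or on $(\alpha,1)$.

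In the first case we may take $a=0$ always. Then $f(b)g(p)=h(\alpha)$, and $Y_s$ equals $p>0$ if $f(b)>s$ and $0$ otherwise. If $f(b)$ were not almost surely constant, both alternatives would have positive probability for an interval of $s$. Then $g$ would be affine on some $[0,y]$, contrary to Proposition~\ref{regular}. So $f(b)$ and $g(p)=g(\alpha/b)$ are constant. One of them is less than $1$, and hence $b$ is constant.

In the second case we may take $b=1$ always. Then $(1-f(a))(1-g(p))=1-h(\alpha)>0$, and $Y_s$ equals $1$ if $f(a)>s$ and $p$ otherwise. If $f(a)$ were not constant, $g$ would be affine on some $[y,1]$ with $g(y)<1$, which is again impossible. So $f(a)$ is a constant less than $1$, and $a$ is constant.
\end{proof}

Iterating the two-factor operation produces mixed shapes, such as the product of a set with an anti-cuboid. We show next that these never help.

\begin{theorem}\label{assoc}
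For $n\geq2$ and profiles $f_1,\dots,f_n$,
\[
\q[f_1,\dots,f_n]=\q\bigl[\q[f_1,\dots,f_{n-1}],f_n\bigr].
\]
This function is a profile, and it is regular if every $f_i$ is regular.
\end{theorem}
\begin{proof}
We use induction on $n$. The last sentence follows from the identity and Lemma~\ref{closed}, and the identity is trivial for $n=2$. Both of its sides are continuous under uniform convergence of the $f_i$. Replacing $f_i$ by the strictly concave profile $(1-\epsilon)f_i(x)+\epsilon(2x-x^2)$, we may therefore assume that every $f_i$ is regular.

Let $Q=\q[f_1,\dots,f_n]$, $Q_i=\q[f_l:l\neq i]$ and $h_i=\q[Q_i,f_i]$. Each $Q_i$ is a regular profile by induction, and $h_i\leq Q$ by definition. Fix $\alpha\in(0,1)$ and choose $i$ minimizing $h_i(\alpha)$. It suffices to derive a contradiction from $h_i(\alpha)<Q(\alpha)$.

Unfolding the definitions, $h_i(\alpha)=P(\vec f(x))$ and $P(x)=\alpha$, where $P$ is $\cc$, $\ac$, or one of
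\[
x_i\Bigl(1-\prod_{l\neq i}(1-x_l)\Bigr),\qquad x_i+(1-x_i)\prod_{l\neq i}x_l.
\]
Substitute into $P$ those coordinates of $x$ which equal $0$ or $1$; profiles fix these values. What remains cannot be of the form $\cc$ or $\ac$, since $h_i(\alpha)<Q(\alpha)$. So $P$ is one of the two displayed polynomials and, after the substitution, still depends on $x_i$ and at least two other variables. Let $x_j$ be one of those others.

Let $P_0$ and $P_1$ be obtained from $P$ by setting the $j$th variable to $0$ and to $1$, and put $a=P_0(x)$ and $b=P_1(x)$. For the first polynomial, $0<a<b=x_i<1$. For the second, $0<x_i=a<b<1$. By induction, $Q_j=\q\bigl[\q[f_l:l\neq i,j],f_i\bigr]$, so $P_0(\vec f(x))\geq Q_j(a)$ and $P_1(\vec f(x))\geq Q_j(b)$. Since $P$ is affine in its $j$th variable, $\alpha=(1-x_j)a+x_jb$, and Lemma~\ref{twoStep} gives
\[
1>h_i(\alpha)\geq\bigl(1-f_j(x_j)\bigr)Q_j(a)+f_j(x_j)Q_j(b)\geq h_j(\alpha).
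\]
The strict form of that lemma now applies, so $h_i(\alpha)>h_j(\alpha)$. This contradicts the choice of $i$.
\end{proof}

\section{The isoperimetric inequality}

Theorems~\ref{main} and~\ref{mainConcave} follow from the next theorem, together with Theorem~\ref{curved} and Propositions~\ref{exist}, \ref{examples} and~\ref{further}.

\begin{theorem}\label{general}
Let $\Omega=\Omega_1\boxtimes\dots\boxtimes\Omega_n$, and suppose that each $f_i=\iso_{\Omega_i}$ is concave.
\begin{enumerate}
\item $\iso_\Omega=\q[f_1,\dots,f_n]$.
\item Suppose that each $f_i$ is regular, $0<\iso_\Omega(\alpha)<1$ and $A\in\Iso_\Omega(\alpha)$. Then $A=A^*$ a.e., and $A^*$ is a cuboid or anti-cuboid with closed sides $E_i\in\Iso_{\Omega_i}(\mu_i(E_i))$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of part 1]
Cuboids and anti-cuboids with nearly optimal sides show that $\iso_\Omega\leq\q[f_1,\dots,f_n]$. By Theorem~\ref{assoc} and induction, it suffices to prove the reverse inequality for $n=2$. Write $f=f_1$, $g=f_2$ and $h=\q[f,g]$.

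Let $0<\mu(A)<1$. For $y\in\Omega_2$, let $A_y=\{x:(x,y)\in A\}$, and set
\[
u(y)=\mu_1(A_y),\qquad v(y)=\mu_1\bigl(N[A]_y\bigr).
\]
If $d_2(y,z)<1$, then $N[A_y]\subseteq N[A]_z$, so $v(z)\geq f(u(y))$. Thus $\{v>s\}\supseteq N[\{f\circ u>s\}]$. Writing $\pi$ for the law of $u$, Lemma~\ref{manyStep} gives
\begin{equation}\label{eq:slices}
\mu(N[A])=\int_0^1\mu_2\{v>s\}\,ds\geq\Phi(\pi)\geq h(\mu(A)).
\end{equation}
As $h$ is nondecreasing, this proves part 1.
\end{proof}

\begin{proof}[Proof of part 2]
By \eqref{eq:star} and \eqref{eq:strict}, $\mu(A)=\mu(A^*)=\alpha$, so $A=A^*$ a.e. The case $n=1$ follows.

We next take $n=2$, keep the notation above, and show that $A$ or its complement is a product up to a null set. Equality holds throughout \eqref{eq:slices}, so Lemma~\ref{manyStep} leaves two cases.

\medskip\noindent\textbf{Case 1: $u\in\{0,x\}$ a.e.}
Here $x>0$. Let $Y=\{u=x\}$ and $p=\mu_2(Y)$, so that $\alpha=xp$ and $h(\alpha)=f(x)g(p)$. If $x=1$, then $A=\Omega_1\times Y$ a.e., so suppose that $x<1$. Then $f(x)<1$: otherwise $1>g(p)=h(\alpha)$ and $h(\alpha)\leq g(\alpha)$, although $\alpha<p$.

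We know that $v\geq f(x)$ on $N[Y]$, that $\mu_2(N[Y])\geq g(p)$, and that $\int v\,d\mu_2=f(x)g(p)$. Hence $\mu_2(N[Y])=g(p)$ and $v=f(x)$ a.e.\ on $N[Y]$.

Call $y,y'\in Y$ equivalent if $A_y=A_{y'}$ a.e. If the open set $N[\{y\}]\cap N[\{y'\}]$ is nonempty, it has positive measure and so contains a point $z$ with $v(z)=f(x)$. Since $N[A_y\cup A_{y'}]\subseteq N[A]_z$, \eqref{eq:strict} gives $\mu_1(A_y\cup A_{y'})\leq x$. So $y$ and $y'$ are equivalent.

The equivalence classes $Y_k$ therefore have disjoint neighborhoods. In particular, there are countably many, and each $Y_k=Y\cap N[Y_k]$ is Borel. Consequently,
\[
g(p)=\sum_k\mu_2(N[Y_k])\geq\sum_kg\bigl(\mu_2(Y_k)\bigr).
\]
As $g(t)/t$ is strictly decreasing, one class has measure $p$. Thus $A=E\times Y$ a.e.\ for some $E$.

\medskip\noindent\textbf{Case 2: $u=1$ on a set of positive measure.}
Let $B=\Omega\setminus N[A]$ and $\beta=\mu(B)=1-h(\alpha)$. If $\mu(B')\geq\beta$, then the neighborhood of $\Omega\setminus N[B']$ misses $B'$ and so has measure at most $h(\alpha)$. By \eqref{eq:strict}, $\mu(N[B'])\geq1-\alpha$. On the other hand, $N[B]$ misses $A$. It follows that $B\in\Iso_\Omega(\beta)$, that $h(\beta)=1-\alpha\in(0,1)$, and that $A=\Omega\setminus N[B]$ a.e.

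The slices $B_y$ are null for a set of $y$ of positive measure, so Lemma~\ref{manyStep} puts $B$ in Case 1. Hence $B^*$ is a product, and so is $N[B^*]$. By \eqref{eq:star}, $A$ is a.e.\ the complement of this product.

\medskip
Now let $n\geq2$ be arbitrary. Say that a set \emph{splits along $i$} if it is a.e.\ the product of a subset of $\Omega_i$ with a subset of the product of the other factors. The latter product has a regular isoperimetric function, by part 1 and Theorem~\ref{assoc}. So for each $i$, either $A$ or $A^c$ splits along $i$.

Suppose that $A^c$ does not split along $i$ and that $A$ does not split along $j$. Then $i\neq j$. The set $A$ splits along $i$ with a factor $F_i\subseteq\Omega_i$, and $\mu_i(F_i)<1$ because otherwise $A^c$ would split too. Likewise, $A^c$ splits along $j$ with a factor $F_j$ of measure less than $1$. Almost every $\omega$ with $\omega_i\notin F_i$ and $\omega_j\notin F_j$ then lies in neither $A$ nor $A^c$, which is absurd.

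So one of $A,A^c$ splits along every $i$, with factors $F_i$, say. This set is a.e.\ contained in $\prod_iF_i$. On that product its indicator is a.e.\ independent of each coordinate, and hence a.e.\ equal to $1$. Therefore $A^*$ is a cuboid or anti-cuboid with closed sides $E_i$. For $x_i=\mu_i(E_i)$ and the appropriate $P\in\{\cc,\ac\}$,
\[
\iso_\Omega(\alpha)=P\bigl(\mu_1(N[E_1]),\dots,\mu_n(N[E_n])\bigr)\geq P(\vec f(x))\geq\iso_\Omega(\alpha).
\]
The common value lies in $(0,1)$, which forces $\mu_i(N[E_i])=f_i(x_i)$ for each $i$.
\end{proof}

Concavity cannot be dropped. In $\{0,\frac12,1\}^3$ with the uniform measure, the set $\{\omega:\omega_1=0,\ \omega_2\omega_3=0\}$ has $5$ points and its neighborhood has $16$. Every cuboid or anti-cuboid with at least $5$ points has at least $18$ points in its neighborhood.

\section{Corollaries}

We return to a general radius $\delta$. Caps are optimal in a round sphere for every measure and every $\delta$, by the L\'evy--Schmidt theorem (see \cite{Ledoux}). So Corollary~\ref{corSpheres} is immediate from \eqref{eq:main}. For the other two corollaries we use H\"older's inequality in the form
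\begin{equation}\label{eq:holder}
\prod_{i=1}^t(z_i+w)\geq\Bigl(\bigl(z_1\cdots z_t\bigr)^{1/t}+w\Bigr)^t\qquad(z_i,w>0),
\end{equation}
where equality holds only if the $z_i$ are all equal.

\begin{proof}[Proof of Corollary~\ref{corCube}]
Write $|\cdot|$ for length, and let $E\subseteq[0,1]$ be closed and nonempty with $|N_\delta[E]|<1$. A component $J$ of $[0,1]\setminus E$ contributes $\min\{|J|,\delta\}$ to $|N_\delta[E]\setminus E|$ if it contains $0$ or $1$, and $\min\{|J|,2\delta\}$ otherwise. Some component contributes less than its length. Hence $|N_\delta[E]|\geq|E|+\delta$, with equality exactly when $E$ is an interval containing $0$ or $1$. In the same way, on the circle $|N_\delta[E]|\geq|E|+2\delta$, with equality exactly for arcs.

Apply Theorem~\ref{general} to an optimizer $A$ in the cube. Suppose that $A^*$ is a cuboid. A side whose neighborhood has measure $1$ must itself have measure $1$, by \eqref{eq:strict} applied to the cuboid with that side replaced by $[0,1]$. The other sides, $t$ in number, are end intervals of lengths $x_i$, and the neighborhood has volume $\prod(x_i+\delta)$. By \eqref{eq:holder} and optimality, the $x_i$ are equal.

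If $A^*$ is an anti-cuboid, its nonempty sides are end intervals of lengths $x_i<1-\delta$, and the neighborhood has volume $1-\prod(1-x_i-\delta)$. Now \eqref{eq:holder} with $z_i=1-x_i-\delta$ shows that the $x_i$ are equal. The proof for the torus is the same, with arcs and $2\delta$.
\end{proof}

This argument also recovers \eqref{eq:cube}. The bounds of \cite{BBFW} for strong powers of paths and cycles on $k$ vertices come from replacing each vertex by a small cube. So when such a bound is below $k^n$, only the sets $[r]^t\times[k]^{n-t}$ and their complements can attain it, up to symmetry.

\begin{proof}[Proof of Corollary~\ref{corExp}]
Call the two quantities in the statement $M_1$ and $M_2$. They are attained by a cube $[0,r]^n$ and by the complement of such a cube, so only the lower bound needs proof.

For a log-concave measure on the line, some half-line is optimal \cite{Bob96}. Each factor thus has isoperimetric function $f=\min\{\varphi,\psi\}$, where $\varphi(x)=1-c+cx$ and $\psi(x)=\min\{1,x/c\}$. By \eqref{eq:holder} with $w=1-c$,
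\[
\prod_i\varphi(x_i)\geq M_1\ \text{ if }\cc(x)=\alpha,\qquad1-\prod_i\bigl(1-\psi(x_i)\bigr)\geq M_2\ \text{ if }\ac(x)=\alpha.
\]
In particular, $\varphi(\alpha)\geq M_1$ and $\psi(\alpha)\geq M_2$. Two cases of \eqref{eq:main} remain, and in both we use $f(x)\geq x$. If $\cc(x)=\alpha$ and $f(x_i)=x_i/c$ for some $i$, then $\cc(\vec f(x))\geq\alpha/c\geq M_2$. If $\ac(x)=\alpha$ and $f(x_i)=\varphi(x_i)$ for some $i$, then $\ac(\vec f(x))\geq\varphi(\alpha)\geq M_1$.
\end{proof}

We end with what remains open. The authors of \cite{BBFW} ask for the isoperimetric function of $[0,1]^n$ under the $\ell_p$ norm. Theorem~\ref{curved} shows that it is a regular profile for all $n$, $p$ and $\delta$, but does not compute it. Nor do we settle Wang's problem \cite{Wang} of finding the exact minimum in a strong product of paths for every cardinality. Finally, does the description of all optimizers in Theorem~\ref{main} extend to all log-concave factors? Their profiles need not be regular, as the exponential measure shows.

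\appendix
\section{Proof of Proposition~\ref{examples}}\label{app}

For $1<p<\infty$, the condition $\CD_p(0,D)$ asks that any two probability measures $m_0,m_1\ll\mu$ be joined by a $W_p$-geodesic of absolutely continuous measures $m_t$ with $U(m_t)\geq(1-t)U(m_0)+tU(m_1)$, and that this hold also with any larger number in place of $D$. The usual condition $\CD(0,D)$ is the case $p=2$. We use three known facts.
\begin{itemize}
\item A closed connected $k$-dimensional manifold of nonnegative Ricci curvature satisfies $\CD(0,k)$ \cite{Sturm}. Its geodesics do not branch.
\item Lebesgue measure on $\R^k$ with a smooth, strongly convex norm satisfies $\CD(0,k)$. This is due to Cordero-Erausquin, Sturm and Villani; see \cite{Villani,Ohta}. Geodesics are segments, so every convex body in such a space is a non-branching $\CD(0,k)$ space.
\item If $D>1$, a non-branching $\CD(0,D)$ space of total mass $1$ satisfies $\CD_p(0,D)$ for all $1<p<\infty$ \cite[Theorem 1.1]{ACCMS}.
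\end{itemize}
In the first two cases we take $D=k+1$.

Let $\Omega$ be a compact non-branching $\CD(0,D)$ space. Fix arbitrary $m_0,m_1,t$ and put $w=W_\infty(m_0,m_1)$. For an integer $p\geq2$, partition $\Omega$ into finitely many cells of positive measure and diameter at most $1/p$, for instance the Voronoi cells of a fine net. Let $m_i^p$ give each cell the same mass as $m_i$, spread proportionally to $\mu$. Then $W_\infty(m_i,m_i^p)\leq1/p$, and $U(m_i^p)\geq U(m_i)$ by H\"older's inequality on each cell. By $\CD_p(0,D)$, there is a measure $m^p$ with
\[
W_p(m_0,m^p)\leq tw+\tfrac3p,\qquad W_p(m^p,m_1)\leq(1-t)w+\tfrac3p,\qquad U(m^p)\geq(1-t)U(m_0)+tU(m_1).
\]
Let $m$ be a weak subsequential limit as $p\to\infty$. For fixed $r<\infty$, the distance $W_r$ is weakly continuous and is at most $W_p$ for $p\geq r$. So $W_r(m_0,m)\leq tw$ and $W_r(m,m_1)\leq(1-t)w$. Letting $r\to\infty$ and using the upper semicontinuity of $U$ gives \eqref{eq:CD}.

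For a convex body with an arbitrary norm, approximate the norm within a factor $1+1/j$ by smooth, strongly convex norms. The measure $\mu$ and the number $D$ do not depend on $j$. A weak subsequential limit of the corresponding intermediate measures then satisfies \eqref{eq:CD}, by the semicontinuity of $U$ and $W_\infty$.

Now let $\Omega$ be any $\CD_\infty$ space, and let $B(x,r)$ denote a closed ball. Applied to two point masses, \eqref{eq:CD} gives midpoints, so $\Omega$ is geodesic and hence connected. Applied with $t=1/2$ to the point mass at $x$ and the normalized restriction of $\mu$ to $B(x,2r)$, it gives $\mu(B(x,2r))\leq2^D\mu(B(x,r))$. Thus $\mu$ is doubling, and the Lebesgue density theorem holds \cite[Chapter 1]{Heinonen}.

Finally, let $S=\{x:d(x,E)=s\}$, $z\in S$ and $0<r<s$. Let $z'$ be the point at distance $r$ from $z$ on a shortest path to $E$. Then $B(z',r/2)\subseteq B(z,2r)\setminus S$ and $B(z,2r)\subseteq B(z',4r)$. Hence $S$ misses at least the fraction $8^{-D}$ of $B(z,2r)$. So no point of $S$ is a density point of $S$, and $\mu(S)=0$. \qed

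\end{document}
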